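\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cross}{\mathrm{Cross}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{\widetilde{f}}

\title[Noise sensitivity by resampling]{Noise sensitivity of Bargmann-Fock percolation by resampling}
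\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garban and Vanneuville proved that crossing events for the planar
Bargmann-Fock field, and for a large class of smooth Gaussian fields,
decorrelate after a polynomially short time of the Ornstein-Uhlenbeck
dynamics. We give a short proof of their theorem in its full generality. It
uses neither the Schramm-Steif theorem nor any spectral decomposition, and it
takes no limit of discrete models.

The main tool is an inequality of Efron-Stein type for the operation that
resamples the coordinates read by an algorithm. It is proved by exchanging one
pair of variables and applying the Cauchy-Schwarz inequality. The only input
from percolation theory is the polynomial decay of the one-arm probability.
\end{abstract}

\section{Main results}

\subsection{Noise sensitivity of Bargmann-Fock crossings}

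Consider the continuous centered Gaussian process on $\R_+\times\R^2$ with
covariance
\[
\E\bigl[f(t,x)f(s,y)\bigr]=e^{-|t-s|}\,e^{-|x-y|^2/2}\,.
\]
At each time, $f(t)=f(t,\cdot)$ is a Bargmann-Fock field, and $t\mapsto f(t)$
is its \textbf{Ornstein-Uhlenbeck dynamics}.

By a \emph{quad} we mean a closed Jordan domain $Q\subseteq\R^2$, with
piecewise smooth boundary, on which two disjoint closed boundary arcs
$\eta,\eta'$ are marked. A continuous path is \emph{positive} for a function
$u$ if $u>0$ along it. We write $u\in\cross(Q)$ if some positive path in $Q$
joins $\eta$ to $\eta'$. Beffara and Gayet \cite{BG} showed that, for the
Bargmann-Fock field, the probability of $\cross(nQ)$ stays bounded away from
$0$ and $1$. Garban and Vanneuville then showed that a polynomially small noise
is enough to decorrelate this event. Our purpose is to give a simpler proof of
their result.

\begin{theorem}[Theorem 1.1 of \cite{GV}]\label{th.BF}
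There is an exponent $\alpha>0$ such that, for every quad $Q$ and some
$C=C(Q)<\infty$,
\begin{equation}\label{e.main}
\Cov\bigl[1_{f(0)\in\cross(nQ)},\,1_{f(t)\in\cross(nQ)}\bigr]\le Cn^{-\alpha}
\qquad\text{for all } n\ge1,\ t\ge n^{-\alpha}.
\end{equation}
\end{theorem}

\subsection{The general statement}

We work throughout in the general setting of \cite{GV}. Let $W$ be a white
noise on $\R^2$ and let
\[
f(x)=q\star W(x)=\int q(x-y)\,dW(y)\,,
\]
where the kernel $q:\R^2\to\R$ satisfies the following conditions.

\begin{condition}[Symmetry and regularity]\label{c.sym}
The kernel $q$ is nonzero, even, and invariant under the symmetries of the
square $[-1,1]^2$. It is of class $\mathcal C^3$, and its partial derivatives
of order at most $3$ are $O(|x|^{-1-\kappa})$ for some $\kappa>0$.
\end{condition}

\begin{condition}[Positivity]\label{c.pos}
The covariance $q\star q$ is nonnegative.
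\end{condition}

\begin{condition}[Decay]\label{c.dec}
For some $\beta>2$, we have $|q(x)|+|\nabla q(x)|=O(|x|^{-\beta})$.
\end{condition}

The field $f$ then has a $\mathcal C^2$ version (see \cite{MV}), which is the
one we use. Only two times of the dynamics matter here, and their joint law is
given by
\[
f(0)=f\,,\qquad f(t)=q\star W_t\,,\qquad W_t=e^{-t}W+\sqrt{1-e^{-2t}}\,W'\,,
\]
where $W'$ is an independent copy of $W$. Theorem \ref{th.BF} is the case
$q(x)=(2/\pi)^{1/2}e^{-|x|^2}$ of the next statement.

\begin{theorem}[Subsection 1.2 of \cite{GV}]\label{th.gen}
Under Conditions \ref{c.sym}, \ref{c.pos} and \ref{c.dec}, there is
$\alpha=\alpha(q)>0$ such that \eqref{e.main} holds for every quad $Q$, with
$C=C(q,Q)$.
\end{theorem}

We need one fact about the percolation of $f$. It concerns a single time, and
it is also an input of \cite{GV}.

\begin{theorem}[One-arm estimate, Theorem 1.11 of \cite{MV}]\label{th.arm}
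Under Conditions \ref{c.sym}, \ref{c.pos} and \ref{c.dec}, there are
$a\in(0,1]$ and $C<\infty$, depending only on $q$, such that for $1\le r<R$,
\[
\Pro\bigl[\text{a positive path for $f$ joins $\partial B(0,r)$ to
$\partial B(0,R)$}\bigr]\le C(r/R)^a\,.
\]
\end{theorem}

Apart from this, we quote only the Sobolev embedding on a square and the
one-dimensional Gaussian Poincar\'e inequality. The proof gives
$\alpha=\frac{a}{12}\bigl(1-\frac2\beta\bigr)$.

\subsection{The main tool: resampling what an algorithm has read}\label{ss.tool}

Let $X=(X_i)_{i\in I}$ be a finite family of independent real random
variables. An \emph{algorithm} reads distinct coordinates of $X$ one at a time.
Whether it stops, and which coordinate it reads next, are measurable functions
of what it has read so far. Let $Z\subseteq I$ be the set of coordinates read
when it stops. The algorithm \emph{determines} a function $g$ if $g(X)$ is a
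measurable function of what has been read. A \emph{randomized algorithm} for
$g$ is drawn, independently of $X$, from a finite list of algorithms that
determine $g$. Its \emph{revealment} is $\max_i\Pro[i\in Z]$.

Let $Y$ be an independent copy of $X$. For $S\subseteq I$, let $X^S$ be the
vector equal to $Y$ on $S$ and to $X$ elsewhere. If the algorithm determines
$g$, then $X^Z$ is independent of $g(X)$. On the other hand, the following
lemma says that a regular function $h$ can hardly tell $X^Z$ from $X$ when each
coordinate is rarely read. No relation between $h$ and the algorithm is
assumed.

\begin{lemma}[Resampling inequality]\label{l.res}
For every algorithm and every bounded measurable $h:\R^I\to\R$,
\[
\E\Bigl[\bigl(h(X)-h(X^Z)\bigr)^2\Bigr]\le
\sum_{i\in I}\sqrt{\Pro[i\in Z]}\;
\E\Bigl[\bigl(h(X)-h(X^{\{i\}})\bigr)^2\Bigr]\,.
\]
\end{lemma}

Noise sensitivity follows by taking for $h$ the function $g$ smoothed by the
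noise.

\begin{proposition}\label{p.ns}
Let $X,X'$ be independent standard Gaussian vectors in $\R^I$ and let
$X(t)=e^{-t}X+\sqrt{1-e^{-2t}}\,X'$. If $g:\R^I\to\{0,1\}$ has a randomized
algorithm of revealment at most $\delta$, then for every $t>0$,
\[
\Cov\bigl[g(X),g(X(t))\bigr]\le\delta^{1/4}\,t^{-1/2}\,.
\]
\end{proposition}

Both statements are proved in Section \ref{s.res}. The following elementary
bound serves there and in Section \ref{s.proof}. If $X$ is a standard Gaussian
vector and $g:\R^I\to[0,1]$ is measurable, then
\begin{equation}\label{e.lip}
G(x):=\E[g(x+X)]\quad\text{is smooth and}\quad|\nabla G|\le1\,.
\end{equation}
Indeed, differentiating the Gaussian density gives
$\langle e,\nabla G(x)\rangle=\E[g(x+X)\langle e,X\rangle]\le1$ for every unit
vector $e$.

\subsection{Spectral versus coupling methods}

In \cite{GV}, the kernel is truncated and the white noise is replaced by
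$\pm1$ bits on a fine grid. The Schramm-Steif theorem \cite{SS}, which bounds
each level of a Fourier-Walsh expansion in terms of the revealment, is applied
to the resulting Boolean function. The mesh is then sent to $0$, which calls
for convergence in a negative Sobolev space, Skorokhod's representation and a
transversality property of the nodal lines. One could dispense with the bits by
using the version of the Schramm-Steif theorem for general product spaces (see
\cite[Subsection 1.2]{LPY}), but this version rests in turn on the Hoeffding
decomposition.

Here the spectral part is replaced by Lemma \ref{l.res}, and the field is
approximated only once, with an explicit error. The cost lies in the value of
$\alpha$, which Theorem \ref{th.gen} leaves unspecified. The spectral method
bounds the covariance by $O(\delta/t^2)$, and Proposition \ref{p.ns} gives the
fourth root of this bound. Both are small as soon as $t\gg\sqrt\delta$.

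The proof of Lemma \ref{l.res} combines two known devices. Resampling the
coordinates in the order in which they are read is the idea of O'Donnell, Saks,
Schramm and Servedio \cite{OSSS}. They then apply the triangle inequality, which
gives $L^1$ increments, or $L^2$ increments at the price of a factor equal to
the depth of the decision tree. Smoothing controls the sum of the $L^2$
increments, and we cannot afford this factor. We use instead the exchange of
$X_i$ and $Y_i$ that underlies Chatterjee's covariance identity \cite{Cha}.
When all coordinates are read, Lemma \ref{l.res} is the Efron-Stein inequality.
The closest statement that we know of is in \cite[Section 5]{LPY}. There Last,
Peccati and Yogeshwaran obtain a Poincar\'e inequality with the square root of
the revealment, for Poisson functionals determined by a stopping set, as a
\emph{consequence} of their Schramm-Steif inequality. Let us also mention the
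non-spectral proof of sharp noise sensitivity for Bernoulli percolation by
Tassion and Vanneuville \cite{TV}. It follows a different route, through the
quasi-multiplicativity of dynamical arm events.

The remaining ideas are borrowed, and we include their proofs in the form that
we need. Truncating and discretizing the kernel, and controlling the error by a
Cameron-Martin shift, come from Muirhead and Vanneuville \cite{MV}. Exploring
the clusters of a random curve is the strategy of \cite{AB,GV}. We take for this
curve a level set of a distance function, much as in \cite{DRT}, which handles
all quads at once.

\medskip
\noindent\textbf{Notations.} $B(x,r)$ is the closed disc of center $x$ and
radius $r$. From now on, $C$ and the constants in $O(\cdot)$ depend only on $q$
and $Q$, and may change from line to line.

\section{Proof of noise sensitivity}\label{s.proof}

Here we deduce Theorem \ref{th.gen} from Proposition \ref{p.ns}. Since the
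covariance in \eqref{e.main} is at most $1$, we may assume that $n$ is large in
terms of $q$ and $Q$. We set
\[
r=n^{2/\beta}\,,\qquad \eps=r^{-\beta}=n^{-2}\,,\qquad \theta=r/n\,.
\]
Note that $\theta$ is a negative power of $n$, because $\beta>2$.

\medskip
\noindent\textbf{Step 1.} We first replace $f$ by a local function of a
Gaussian vector. Fix a smooth function $\chi$ equal to $1$ on $B(0,1/2)$ and to
$0$ outside $B(0,1)$, and let $q_r(x)=q(x)\chi(x/r)$. For $v\in\eps\Z^2$ and
$y\in v+[0,\eps)^2$, write $[y]=v$. Define
\[
\tf(x)=\int q_r(x-[y])\,dW(y)=\eps\sum_{v\in\eps\Z^2}q_r(x-v)\,X_v\,,
\qquad X_v=\frac1\eps\int_{v+[0,\eps)^2}dW\,.
\]
The $X_v$ are independent standard Gaussians, and $\tf(x)$ involves only those
with $|v-x|\le r$. So the restriction of $\tf$ to $nQ$ is a linear function of
$X=(X_v)_{v\in I}$, where $I$ is the set of $v\in\eps\Z^2$ within distance $r$
of $nQ$. We have $|I|\le Cn^2/\eps^2$.

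Call a set $A$ of continuous functions on $nQ$ \emph{increasing} if $u\in A$
and $u'\ge u$ imply $u'\in A$. For instance, the existence of a positive path
in $nQ$ between two given sets defines an increasing set, which is open for the
uniform norm.

\begin{lemma}\label{l.app}
For every increasing Borel set $A$, we have
$\Pro\bigl[1_{f\in A}\ne1_{\tf\in A}\bigr]\le C\sqrt\theta$.
\end{lemma}

\begin{proof}
Let $u=f-\tf$ and $\lambda=\sqrt\theta/n$. Since $A$ is increasing, the
probability in question is at most
\begin{equation}\label{e.split}
\Pro\Bigl[\sup_{nQ}|u|>\lambda\Bigr]
+\Bigl(\Pro\bigl[\tf+\lambda\in A\bigr]-\Pro\bigl[\tf-\lambda\in A\bigr]\Bigr)\,.
\end{equation}
We have $u(x)=\int k(x,y)\,dW(y)$, where
\[
k(x,y)=(q-q_r)(x-y)+\bigl(q_r(x-y)-q_r(x-[y])\bigr)\,.
\]
The first summand vanishes for $|x-y|<r/2$. Elsewhere, it and its gradient in
$x$ are $O(|x-y|^{-\beta})$ by Condition \ref{c.dec}. The second summand
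vanishes for $|x-y|>3r$. Elsewhere, it and its gradient in $x$ are
$O(\eps)=O(r^{-\beta})$, because the derivatives of $q_r$ of order at most $2$
are bounded uniformly in $r\ge1$. Hence
\begin{equation}\label{e.kernel}
|k(x,y)|+|\nabla_xk(x,y)|\le C\,(r+|x-y|)^{-\beta}\,.
\end{equation}

Consider the first term of \eqref{e.split}. By \eqref{e.kernel}, $u(x)$ and the
components of $\nabla u(x)=\int\nabla_xk(x,y)\,dW(y)$ are centered Gaussians
with standard deviation at most $Cr^{1-\beta}=C\theta/n$. For $p>2$, the
Sobolev embedding \cite[Theorem 4.12]{AF} gives
$\sup_D|u|^p\le C_p\int_D(|u|^p+|\nabla u|^p)$ on every unit square $D$. We
cover $nQ$ by $O(n^2)$ such squares and apply Markov's inequality to get
\[
\Pro\Bigl[\sup_{nQ}|u|>\lambda\Bigr]\le
C\,C_p'\,n^2\Bigl(\frac{C\theta}{n\lambda}\Bigr)^p
=C\,C_p'\,n^2\bigl(C\sqrt\theta\bigr)^p\,,
\]
where $C_p'$ depends only on $p$. This is $O(\sqrt\theta)$ once $p=p(\beta)$ is
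fixed large enough.

For the second term, let $m=\int q$. The function $q\star q$ is continuous,
nonnegative, and positive at $0$, so $m^2=\int q\star q>0$. Let $b\in\R^I$ have
all its coordinates equal to $4\lambda\eps/m$. Replacing $X$ by $X+b$ increases
$\tf(x)$, for every $x\in nQ$, by
\[
\frac{4\lambda}m\int q_r(x-[y])\,dy
=\frac{4\lambda}m\Bigl(m-\int k(x,y)\,dy\Bigr)
=4\lambda\bigl(1+O(r^{2-\beta})\bigr)\ge2\lambda\,.
\]
Thus, if $\tf+\lambda\in A$ before the shift, then $\tf-\lambda\in A$ after it.
By \eqref{e.lip}, the shift changes the probability of any event by at most
$|b|$. So the second term of \eqref{e.split} is at most
$|b|\le C\lambda\eps|I|^{1/2}\le C\sqrt\theta$.
\end{proof}

Define $g:\R^I\to\{0,1\}$ by $g(X)=1_{\tf\in\cross(nQ)}$. The above
construction, applied to the white noise $W_t$ in place of $W$, produces the
vector $X(t)$ of Proposition~\ref{p.ns}. Lemma \ref{l.app} at times $0$ and $t$
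therefore gives
\begin{equation}\label{e.red}
\Cov\bigl[1_{f(0)\in\cross(nQ)},1_{f(t)\in\cross(nQ)}\bigr]
\le\Cov\bigl[g(X),g(X(t))\bigr]+C\sqrt\theta\,.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We next describe a randomized algorithm for $g$. In
this step and the next, positivity of paths refers to $\tf$. Let
$d=\dist(\eta,\eta')>0$ and $\varphi(x)=\dist(x,n\eta)$. Draw $s$ uniformly
from $\{1,\dots,\lfloor dn\rfloor\}$ and let
\[
L=\{x\in nQ:\varphi(x)=s\}\,.
\]
By continuity of $\varphi$, every path in $nQ$ from $n\eta$ to $n\eta'$ meets
$L$.

Call \emph{cells} the nonempty sets of the form $nQ\cap(z+[0,1]^2)$ with
$z\in\Z^2$, and order them arbitrarily. To \emph{open} a cell is to read, in a
fixed order, all the unread $X_v$ with $v$ within distance $r$ of it. This
reveals $\tf$ on the cell. The algorithm first opens all the cells that meet
$L$. Then, as long as some unopened cell is joined to $L$ by a positive path
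contained in the union $U$ of the opened cells, it opens the first such cell.

When the algorithm stops, no positive path in $nQ$ started from $L$ meets an
unopened cell. Otherwise, stop the path the first time it does so. Cells are
closed, so the stopped path lies in $U$, and the algorithm would have continued.
Hence every positive path in $nQ$ from $n\eta$ to $n\eta'$ lies in $U$, and the
algorithm determines $g$.

\medskip
\noindent\textbf{Step 3.} Let us bound the revealment. Let $R=\sqrt{rn}$, so
that $r/R=R/n=\sqrt\theta$, and $3r<R$ for large $n$. Suppose that $X_v$ is
read. Then some cell contained in $B(v,3r)$ either meets $L$ or is joined to
$L$ by a positive path in $nQ$. If moreover $|\varphi(v)-s|>R$, then $L$ does
not meet $B(v,R)$, because $\varphi$ is $1$-Lipschitz. In this case
$\tf\in A_v$, where $A_v$ is the increasing event that a positive path in $nQ$
joins $B(v,3r)$ to the complement of $B(v,R)$. By Lemma~\ref{l.app},
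stationarity of $f$ and Theorem~\ref{th.arm},
\[
\Pro[v\in Z]\le\frac{2R+1}{\lfloor dn\rfloor}+\Pro[f\in A_v]+C\sqrt\theta
\le C\theta^{a/2}\,.
\]

\medskip
\noindent\textbf{Step 4.} By \eqref{e.red} and Proposition \ref{p.ns}, for every
$t>0$,
\[
\Cov\bigl[1_{f(0)\in\cross(nQ)},1_{f(t)\in\cross(nQ)}\bigr]
\le C\,\theta^{a/8}\,t^{-1/2}+C\sqrt\theta\,.
\]
Let $\alpha=\frac a{12}(1-\frac2\beta)$, which does not depend on $Q$. Then
$\theta^{a/8}=n^{-3\alpha/2}$ and $\sqrt\theta\le n^{-\alpha}$. The right-hand
side is thus at most $Cn^{-\alpha}$ when $t\ge n^{-\alpha}$. This proves Theorem
\ref{th.gen}, and with it Theorem \ref{th.BF}. \qed

\begin{remark}
The same proof applies to the event that $f$ or $-f$ belongs to $\cross(nQ)$.
One runs the two algorithms in succession, which doubles the bounds on the
revealment and on the approximation error. By planar duality, the complement of
this event is the event that a connected subset of $nQ\cap\{f=0\}$ meets the two
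other sides of $nQ$. So crossings by the nodal set are covered as well.
\end{remark}

\section{Proofs of Lemma \ref{l.res} and Proposition \ref{p.ns}}\label{s.res}

We use the notations of Subsection \ref{ss.tool}, and we fix a non-randomized
algorithm. For $S\subseteq I$ and $i\notin S$, let $E_{S,i}$ be the event that
$i$ is read and that the set of coordinates read before it is exactly $S$. We
rely on two observations.
\begin{itemize}
\item[(a)] The events $E_{S,i}$ and $\{Z=S\}$ depend only on $(X_j)_{j\in S}$.
So does $g(X)1_{Z=S}$, if the algorithm determines $g$. Indeed, all three can be
evaluated by running the algorithm until it stops or asks for a coordinate
outside $S$.
\item[(b)] For $i\notin S$, the pair $(X^S,X^{S\cup\{i\}})$ is independent of
$(X_j)_{j\in S}$ and has the law of $(X,X^{\{i\}})$. For every $S$, the vector
$X^S$ is independent of $(X_j)_{j\in S}$ and has the law of $X$.
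\end{itemize}
Summing over the possible values $S$ of $Z$, we deduce that
\begin{equation}\label{e.indep}
X^Z\text{ has the law of }X\text{, and is independent of }g(X)
\text{ if the algorithm determines }g.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l.res}]
Let
\[
\Delta_i=h(X)-h(X^{\{i\}})\,,\qquad
D_i=\sum_{S\not\ni i}1_{E_{S,i}}\bigl(h(X^S)-h(X^{S\cup\{i\}})\bigr)\,.
\]
Resampling the coordinates of $Z$ one by one, in the order in which they were
read, gives the telescoping sum
\[
h(X)-h(X^Z)=\sum_{i\in I}D_i\,.
\]
For fixed $i$, the events $E_{S,i}$ partition $\{i\in Z\}$. So (a) and (b) give
\begin{equation}\label{e.norm}
\E[D_i^2]=\Pro[i\in Z]\;\E[\Delta_i^2]\,.
\end{equation}

Now exchange $X_i$ and $Y_i$. This preserves the law of $(X,Y)$ and, by (a), it
does not affect the events $E_{S,i}$. It therefore turns $D_i$ into $-D_i$, while
it turns $h(X)$ into $h(X^{\{i\}})$. Hence
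$\E[h(X)D_i]=-\E[h(X^{\{i\}})D_i]$, that is,
\begin{equation}\label{e.swap}
2\,\E[h(X)D_i]=\E[\Delta_iD_i]\,.
\end{equation}
By \eqref{e.indep}, $h(X)$ and $h(X^Z)$ have the same second moment. Together
with \eqref{e.swap}, this yields
\[
\E\Bigl[\bigl(h(X)-h(X^Z)\bigr)^2\Bigr]
=2\,\E\Bigl[h(X)\bigl(h(X)-h(X^Z)\bigr)\Bigr]
=\sum_{i\in I}\E[\Delta_iD_i]\,.
\]
By the Cauchy-Schwarz inequality and \eqref{e.norm}, the $i$-th term is at most
$\sqrt{\Pro[i\in Z]}\;\E[\Delta_i^2]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.ns}]
Let $\rho=e^{-t}$, $\sigma=\sqrt{1-e^{-2t}}$ and $h(x)=\E[g(\rho x+\sigma X')]$,
so that
\[
\Gamma:=\Cov\bigl[g(X),g(X(t))\bigr]=\Cov\bigl[g(X),h(X)\bigr]\,.
\]
Applying \eqref{e.lip} to $g(\sigma\,\cdot)$ gives
$|\nabla h|^2\le\rho^2/\sigma^2=1/(e^{2t}-1)\le1/(2t)$. The Gaussian Poincar\'e
inequality \cite[Theorem 3.20]{BLM} states that
$\Var[\psi(N)]\le\E[\psi'(N)^2]$ for a standard Gaussian variable $N$ and a
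$\mathcal C^1$ function $\psi$. Applied to the $i$-th coordinate with the others
fixed, it gives $\E[\Delta_i^2]\le2\,\E[(\partial_ih(X))^2]$, with $\Delta_i$ as
in the previous proof. Therefore
\begin{equation}\label{e.energy}
\sum_{i\in I}\E[\Delta_i^2]\le\frac1t\,.
\end{equation}

For each algorithm in the list, \eqref{e.indep} shows that
\[
\Gamma=\E\bigl[g(X)\bigl(h(X)-h(X^Z)\bigr)\bigr]\,.
\]
Since $|g|\le1$, the Cauchy-Schwarz inequality and Lemma \ref{l.res} give
\[
\Gamma^2\le\sum_{i\in I}\sqrt{\Pro[i\in Z]}\;\E[\Delta_i^2]\,.
\]
We finally average over the choice of the algorithm. By concavity of the square
root and \eqref{e.energy}, we obtain $\Gamma^2\le\sqrt\delta/t$.
\end{proof}

\end{document}
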